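\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Top}{top}
\newcommand{\Z}{\mathbb Z}

\title{Fibred knots obtained by twisting alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\cup c$ be a non-split alternating link with $c$ unknotted and linking number $\ell$, and let $K_r$ be obtained from $K$ by $r$ full twists along $c$. For every $\ell$ and every $r\neq0$, we find the genus of $K_r$, construct a minimal genus Seifert surface, and decide whether $K_r$ is fibred. Hirasawa and Murasugi did this for $2$-bridge links, where for $\ell\ne0$ the Alexander polynomial of $K_r$ detects both genus and fibredness. We show that their criterion holds for all alternating links exactly when $\ell r$ is odd, and that the two-variable polynomial of $K\cup c$ gives the answer in every case.
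\end{abstract}
\maketitle

\section{Introduction}

Let $L=K\cup c$ be an oriented link with $c$ unknotted and linking number $\ell$. Surgery on $c$ with coefficient $-1/r$ turns $K$ into a knot $K_r\subset S^3$. When $L$ is a $2$-bridge link, $K_r$ is called a torti-rational knot. Hirasawa and Murasugi \cite{HM} proved for these knots that, if $\ell\neq0$, then $2g(K_r)=\deg\Delta_{K_r}$, and $K_r$ is fibred exactly when $\Delta_{K_r}$ is monic. For $\ell=0$ they described genus and fibredness by continued fractions.

In this paper we answer both questions for every non-split alternating link $L=K\cup c$. The component $K$ may be knotted, and $c$ may cross itself in the alternating diagram. In the Alexander polynomial $\Delta_L(x,y)$, give the variable $x$ of $K$ degree $1$ and the variable $y$ of $c$ degree $\ell r$.

\medskip\noindent
{\bf Theorem A.} (Theorems \ref{thm:genus}, \ref{thm:fib} and \ref{thm:parity})
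{\it Suppose $\ell\neq0$ and $r\neq0$.
\begin{enumerate}
\item $2g(K_r)+|\ell|-1$ is the difference between the highest and lowest degrees of the terms of $\Delta_L(x,y)$.
\item $K_r$ is fibred if and only if $\Delta_L(x,y)$ has only one term of highest degree and its coefficient is $\pm1$.
\item If $\ell r$ is odd, then $2g(K_r)=\deg\Delta_{K_r}$, and $K_r$ is fibred if and only if $\Delta_{K_r}$ is monic. For each pair $(\ell,r)$ with $\ell r$ even, each of these two assertions fails for some $L$.
\end{enumerate}}

\medskip\noindent
{\bf Theorem B.} (Theorems \ref{thm:genus} and \ref{thm:zero})
{\it Suppose $\ell=0$ and $r\neq0$. Let $\delta(y)$ be the coefficient of the highest power of $x$ in $\Delta_L(x,y)$.
\begin{enumerate}
\item $2g(K_r)-1$ is the breadth of $\Delta_L$ in $x$.
\item $K_r$ is fibred if and only if $r=\pm1$ and $\delta$ has exactly two terms, with coefficients $\pm1$.
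\end{enumerate}}

\medskip
Theorem \ref{thm:genus} also gives the genus as a count of crossings and Seifert circles, and Proposition \ref{prop:top} reads the criterion in Theorem A(2) from the diagram. The value $r=0$ must be excluded: for $2$-bridge links, $K_0$ is always trivial.

Since \cite{HM}, an algorithm for the genera of torti-rational knots was given in \cite{EMRR}, and the satellite case left open in \cite{HM} was settled by Banks \cite{Ba}. Cigna computed the Thurston norm of $2$-bridge links, with explicit surfaces \cite{C1}, and of alternating three-component pretzel links \cite{C2}. For general alternating links, Ozsv\'ath and Szab\'o \cite{OS} proved that $\Delta_L$ determines the Thurston norm of the exterior, extending the theorem of Crowell \cite{Cr} and Murasugi \cite{Mu}. Baker and Taylor \cite{BT} showed that, apart from cable spaces and $T^2\times I$, only finitely many fillings of a boundary torus reduce the Thurston norm by more than the expected amount; see also \cite{BM,Mi}.

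The formula in Theorem A(1) follows quickly from \cite{OS} whenever the extreme terms of $\Delta_L(x,y)$ do not cancel on setting $y=x^{\ell r}$. That covers all but finitely many $r$. Our main point is that it remains true when they do cancel, so that there are no exceptional twist numbers.

To prove this we build from the diagram a norm-minimizing surface for each class in the link exterior. Its complement contains product disks at the crossings, and these cancel the $2$-handles added by the surgery. For weights $0$ and $1$ the surface is the punctured Seifert surface used by Dasbach and Mangum \cite{DM}. Its minimality comes from Crowell's spanning tree expansion; attaching variables to regions in such an expansion is an idea used in \cite{HMV}. Fibres are recognized by sutured Floer homology, following Ni \cite{Ni} and Juh\'asz \cite{J2,J3}; compare \cite{AFJ}.

Section 2 states the main theorems, including a version for several twisting circles, which is proved under an extra hypothesis on the diagram. Section 3 collects the results we quote. Section 4 studies $\Delta_L$, and Section 5 constructs the surfaces. The cases $\ell\neq0$ and $\ell=0$ are proved in Sections 6 and 7. Section 8 contains examples, and Section 9 treats other surgery coefficients.

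\section{Statements of main theorems}

Throughout, $L$ is an oriented link with at least two components, $D$ is a connected alternating diagram of $L$, and $X$ is its exterior. A class $\phi\in H^1(X;\Z)$ is given by its values on the meridians, which we call the \emph{weights} of the components.

Give each variable the weight of its component as degree. For a non-zero Laurent polynomial $P$, let $\spn_\phi P$ be the highest degree of a term minus the lowest, and let $\Top_\phi P$ be the sum of the terms of highest degree. Let $|P|$ be the sum of the absolute values of the coefficients of $P$. Equality up to a unit is written $\doteq$.

Replace each component of weight $n$ by $|n|$ parallel copies in the plane, reversed if $n<0$, and call the resulting diagram $D^\phi$. Put
\[
s(\phi)=\#\{\text{Seifert circles of }D^\phi\},\qquad
v(\phi)=\sum_{\text{crossings of }D}|\text{weight of the over-strand}|.
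\]

In the next four theorems, $L=K\cup c$ with $c$ unknotted, $r\neq0$, and $\phi=(1,\ell r)$.

\begin{thm}\label{thm:genus}
For every $\ell$,
\[
2g(K_r)=\spn_\phi\Delta_L-|\ell|+1=v(\phi)-s(\phi)-|\ell|+1 .
\]
\end{thm}

\begin{thm}\label{thm:fib}
Suppose $\ell\neq0$. Then $K_r$ is fibred if and only if $|\Top_\phi\Delta_L|=1$.
\end{thm}

\begin{thm}\label{thm:zero}
Suppose $\ell=0$. Then $K_r$ is fibred if and only if $|r|=1$ and $|\Top_\phi\Delta_L|=2$.
\end{thm}

\begin{thm}\label{thm:parity}
{\rm(a)} If $\ell r$ is odd, then $\deg\Delta_{K_r}=2g(K_r)$, and $K_r$ is fibred if and only if $\Delta_{K_r}$ is monic.

{\rm(b)} Fix non-zero $\ell,r$ with $\ell r$ even. There is a link $L$ with linking number $\ell$ for which $\deg\Delta_{K_r}<2g(K_r)$. There is another for which $\Delta_{K_r}$ is monic of degree $2g(K_r)$ and $K_r$ is not fibred.
\end{thm}

For $\ell\ne0$, Theorems \ref{thm:genus} and \ref{thm:fib} are the case $k=1$ of the following.

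\begin{thm}\label{thm:multi}
Let $L=K\cup c_1\cup\dots\cup c_k$, where $c_1\cup\dots\cup c_k$ is a trivial link and each $\ell_i=\ell k(K,c_i)$ is non-zero. Let $K^*$ be obtained from $K$ by $r_i\neq0$ twists along each $c_i$, and put $\phi=(1,\ell_1r_1,\dots,\ell_kr_k)$. Assume:
\begin{enumerate}
\item[$(*)$] if distinct circles $c_i,c_j$ cross in $D$ and $|r_i|=|r_j|=1$, then $\ell_i$ and $\ell_j$ are odd.
\end{enumerate}
Then $2g(K^*)=\spn_\phi\Delta_L-\sum_i|\ell_i|+1$, and $K^*$ is fibred if and only if $|\Top_\phi\Delta_L|=1$.
\end{thm}

\begin{rem}
Condition $(*)$ is empty if at most one $r_i$ is $\pm1$, or if all $\ell_i$ are odd. We have not been able to decide whether it can be dropped.
\end{rem}

Reversing a component inverts its variable and changes the sign of its weight. So we assume from now on that all weights are non-negative and not all zero.

\section{Preliminaries}

Let $N$ be a compact oriented $3$-manifold with non-empty toral boundary, and let $\|\phi\|_N$ be the Thurston norm. We write $T_J$ for the boundary torus belonging to a link component $J$.

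\subsection{Alexander polynomials}
McMullen's inequality \cite{Mc} says that $\spn_\phi\Delta_N\le\|\phi\|_N$ if $b_1(N)\ge2$, and that $\deg\Delta_N\le\|\phi\|_N+1$ if $b_1(N)=1$ and $\phi$ is a generator. If $\phi$ is the class of a fibration, then $|\Top_\phi\Delta_N|=1$; see \cite{Du}. A link with two or more components and non-zero Alexander polynomial is non-split, so its exterior is irreducible and has incompressible boundary.

Let $N$ be obtained by filling some of the tori of $\partial X$, with cores $\kappa_i$ of infinite order in $H_1(N)$. Put $\tau_N=\Delta_N$ if $b_1(N)\geq2$, and $\tau_N=\Delta_N/(t-1)$ if $b_1(N)=1$. The surgery formula \cite{Ki,Tu} is
\begin{equation}\label{eq:surg}
\tau_N\prod_i(\kappa_i-1)\doteq\text{the image of $\Delta_L$ in }\Z[H_1(N)/\text{torsion}].
\end{equation}
In particular, $(t^\ell-1)\Delta_{K_r}(t)\doteq(t-1)\Delta_L(t,t^{\ell r})$ if $\ell\neq0$.

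\subsection{Sutured manifolds}
We use the following results of Gabai \cite{G1,G3}. Let $S\subset N$ be a connected surface meeting every boundary torus in coherently oriented essential curves. Cutting $N$ along $S$ gives the \emph{complementary sutured manifold}, whose sutures are the annuli of $\partial N\setminus\partial S$. It is taut if and only if $N$ is irreducible and $S$ is incompressible and norm-minimizing. It is a product if and only if $S$ is a fibre. Decomposition along a product disk preserves tautness, and the property of being a product, in both directions.

We also need \cite[Corollary 2.4]{G2}: if $N$ is Haken and a norm-minimizing surface misses a boundary torus, then it remains norm-minimizing after filling that torus along any slope, with at most one exception.

\subsection{Sutured Floer homology}
We take coefficients in $\Z/2$. The group $SFH$ is unchanged by product disk decompositions and is multiplicative under disjoint union \cite{J1}. For a taut balanced sutured manifold it is non-zero, and it has dimension one exactly for products \cite{J2,J3}.

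Let $\Gamma$ consist of two meridional sutures on each torus of $\partial X$.

\begin{lem}\label{lem:sfh}
Let $S\subset X$ be dual to $\phi$ and have no closed components, with $\partial S$ transverse to the meridians. If decomposing $(X,\Gamma)$ along $S$ gives a taut sutured manifold $M$, then
\[
\dim SFH(M)=\Bigl|\Top_\phi\Bigl(\Delta_L\prod_i(t_i-1)\Bigr)\Bigr| .
\]
\end{lem}

\begin{proof}
We have $SFH(X,\Gamma)=\widehat{HFL}(L)$ \cite{J1}. By the decomposition formula (\cite[Theorem 3.11]{J2}, extended to disconnected surfaces in \cite[Section 4]{J3}), $SFH(M)$ is the part of this group in the gradings where $\phi$ takes a certain value. By the adjunction inequality \cite{J3}, the group vanishes on one side of that value. As $SFH(M)\neq0$, it is the extreme non-zero part. By \cite[Theorem 1.2]{OS}, the dimension of $\widehat{HFL}(L)$ in each grading is the absolute value of the corresponding coefficient of $\Delta_L\prod(t_i-1)$. This polynomial is symmetric, so it does not matter which extreme occurs.
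\end{proof}

\section{Alexander polynomials}

Following Crowell \cite{Cr}, let $G$ be the directed graph whose vertices are the crossings of $D$ and whose edges are the edges of $D$, each directed from its under-crossing end to its over-crossing end. The boundary of each region is a directed closed walk in $G$. Hence every connected union of such boundaries, $G$ included, is strongly connected.

The words left and right always refer to the orientation of $L$. Two edges leave a crossing $z$: the edge $e_z^+$ on the left of the over-strand and the edge $e_z^-$ on its right. Let $t_{o(z)}$ and $t_{u(z)}$ be the variables of the over- and under-strand. An \emph{arborescence} with root $z_0$ is a spanning tree directed towards $z_0$.

\begin{lem}\label{lem:tree}
For any crossing $z_0$,
\begin{equation}\label{eq:tree}
(1+t_{u(z_0)})\,\Delta_L(-t_1,-t_2,\dots)\doteq\sum_T\ \prod_{z\,:\,e_z^+\in T}t_{o(z)},
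\end{equation}
where $T$ runs over the arborescences with root $z_0$.
\end{lem}

\begin{proof}
Index the Wirtinger generators by the crossings over which their arcs pass. If $z^\pm$ is the head of $e_z^\pm$, the relation at $z$ is $g_zg_{z^+}=g_{z^-}g_z$. Its row in the Alexander matrix is
\[
(1-t_{u(z)})[z]+t_{o(z)}[z^+]-[z^-].
\]
The minor omitting row and column $z_0$ is $(1-t_{o(z_0)})\Delta_L$, up to a unit.

Multiply each column $z$ by $1-t_{o(z)}$ and divide each row $z$ by $1-t_{u(z)}$. Each component has as many over- as under-passages, so the minor becomes $(1-t_{u(z_0)})\Delta_L$. Since $o(z^\pm)=u(z)$, the row becomes
\[
-t_{o(z)}([z]-[z^+])+([z]-[z^-]).
\]
This is the Laplacian of $G$ with weight $-t_{o(z)}$ on $e_z^+$ and $1$ on $e_z^-$. Apply the matrix-tree theorem and negate the variables.
\end{proof}

Assign a monomial $\zeta_R$ to each region $R$, so that crossing a component from right to left multiplies it by the variable of that component. The \emph{level} $f(R)$ is the degree of $\zeta_R$. Normalize so that the least level is $0$, and let $\nu$ be the greatest. At a crossing $z$ with over-weight $a_z$ and under-weight $b_z$, the four levels are
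\[
m_z,\quad m_z+a_z,\quad m_z+b_z,\quad m_z+a_z+b_z.
\]
Let $h(e)\ge l(e)$ be the levels on the left and right of an edge $e$.

Let $G_k^+$ be the union of the boundaries of the regions with $f\ge k$, and $G_k^-$ the same for $f<k$. Their edges are those with $h\ge k$ and with $l<k$, respectively. Let $p_k^\pm$ be their numbers of components. Finally, let $H_k$ be obtained from $G_k^+$ by contracting each component of $G_{k+1}^+$ to a vertex.

\begin{prop}\label{prop:span}
We have $\Delta_L\ne0$ and $\spn_\phi\Delta_L=v(\phi)-s(\phi)$. All non-zero coefficients of $\Top_\phi\Delta_L(-t_1,-t_2,\dots)$ have the same sign.
\end{prop}

\begin{proof}
The sum in \eqref{eq:tree} is non-empty and has no cancellation. Taking $z_0$ with $b_{z_0}>0$ gives the statement on signs.

Extend $f$ over the sphere so that it is constant on slightly shrunken regions, linear across each edge, and linear on a rectangle at each crossing. Its level curves at half-integers are the Seifert circles of $D^\phi$. The sets $\{f>k-\frac12\}$ and $\{f<k-\frac12\}$ meet each rectangle in convex sets, so they have $p_k^+$ and $p_k^-$ components. Therefore
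\begin{equation}\label{eq:s}
s(\phi)=\sum_{k=1}^{\nu}(p_k^++p_k^--1).
\end{equation}

Since $h(e_z^+)-h(e_z^-)=l(e_z^+)-l(e_z^-)=a_z$, the term of $T$ in \eqref{eq:tree} has degree
\begin{equation}\label{eq:deg}
\sum_{e\in T}h(e)-\sum_{z\ne z_0}(m_z+b_z)=\sum_{e\in T}l(e)-\sum_{z\neq z_0}m_z .
\end{equation}
The vertices of $G_k^+$ are the crossings with $m_z+a_z+b_z\ge k$. The number of edges of $T$ in $G_k^+$ is at most the number of these vertices minus $p_k^+$. Summing over $1\le k\le\nu$,
\[
\sum_{e\in T}h(e)\le\sum_z(m_z+a_z+b_z)-\sum_kp_k^+ .
\]
Equality holds exactly when $T$ contains a spanning tree of every component of every $G_k^+$. Call such a $T$ \emph{tight}.

Tight arborescences exist, because the components of each $H_k$ are strongly connected. Choose an arborescence of $H_0$ rooted at the image of $z_0$. This marks one vertex in each component of $G_1^+$, namely $z_0$ or the tail of the chosen edge leaving that component. Use the marked vertices as roots for arborescences of the components of $H_1$, and continue. Every tight arborescence arises exactly once in this way.

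The same argument for the graphs $G_k^-$ shows that the maximum of $\sum_{e\in T}(\nu-l(e))$ is $\sum_z(\nu-m_z)-\sum_kp_k^-$. As $T$ has one edge fewer than $G$ has vertices,
\[
\min_T\sum_{e\in T}l(e)=\sum_zm_z-\nu+\sum_kp_k^- .
\]
By \eqref{eq:s} and \eqref{eq:deg}, the span of \eqref{eq:tree} is $\sum_za_z+b_{z_0}-s(\phi)$. The factor $1+t_{u(z_0)}$ accounts for $b_{z_0}$.
\end{proof}

Label each edge by the monomial $\zeta_R$ of the region on its left. The \emph{enumerator} of a component of $H_k$ is the sum, over its arborescences with a fixed root, of the products of the labels.

\begin{prop}\label{prop:top}
Suppose all weights are positive. The enumerators do not depend on the roots, and their product over all components of all $H_k$ is $\Top_\phi\Delta_L(-t_1,-t_2,\dots)$, up to a unit. In particular, $|\Top_\phi\Delta_L|=1$ if and only if each of these components has only one arborescence with a given root.
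\end{prop}

\begin{proof}
The boundary of a region $R$ of level $k$ gives a closed walk in $H_k$ with constant label $\zeta_R$, and these walks partition the edges of $H_k$. So the rows and the columns of the labelled Laplacian of each component sum to zero, and its cofactors are all equal.

Up to a monomial independent of $T$, the term of $T$ in \eqref{eq:tree} is the product of its labels. The terms of highest degree come from the tight arborescences, and the step-by-step description of these gives the product formula.
\end{proof}

\section{Construction of a Seifert surface}

Place $L$ above a horizontal sphere onto which it projects as $D$. The \emph{curtain} of a component is the union of the vertical segments from that component down to the sphere. For a component of weight $n$, take $n$ parallel copies of its curtain, co-oriented from right to left, and intersect them with $X$.

At a crossing $z$, the tube around the under-strand makes one hole in each of the $a_z$ sheets of the over-strand. These sheets meet the $b_z$ sheets of the under-strand in $a_zb_z$ vertical arcs, running from that tube down to the sphere. There are no other intersections. Perform oriented cut-and-paste along all these arcs. The resulting surface meets the sphere in the Seifert circles of $D^\phi$. Cap these with disjoint disks in the ball below, and call the result $S_\phi$.

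On the torus of a component of positive weight, $\partial S_\phi$ is the oriented smoothing of some longitudes and meridians. So it consists of coherently oriented curves, which we may take transverse to the meridians. On the torus of a component of weight zero, it consists of meridians. Every component of $S_\phi$ meets the torus of a component of positive weight.

\begin{prop}\label{prop:surf}
$S_\phi$ is dual to $\phi$, is incompressible and norm-minimizing, and satisfies $-\chi(S_\phi)=\spn_\phi\Delta_L=\|\phi\|_X$.
\end{prop}

\begin{proof}
A meridian of a component of weight $n$ meets $S_\phi$ positively $n$ times. The sheets are annuli with $v(\phi)$ holes in all, and cut-and-paste preserves Euler characteristic. Thus $-\chi(S_\phi)=v(\phi)-s(\phi)=\spn_\phi\Delta_L$.

Since $\partial X$ is incompressible, no component of $S_\phi$ is a disk. McMullen's inequality now shows that $S_\phi$ is norm-minimizing. A compression could not create a disk either, so it would lower the norm.
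\end{proof}

Suppose now that all weights are positive. If $\partial S_\phi$ has $d$ curves on a torus, number the complementary annuli by $\Z/d$, so that crossing $S_\phi$ positively adds $1$. Note that $d$ divides the weight of the component.

The line along the top of the tube meets $S_\phi$ only at under-crossings. So over each edge $e$ it lies in a single annulus, whose number we call $\omega(e)$. The two over-edges at a crossing $z$ have the same number, denoted $\omega(z)$. For the under-edges,
\begin{equation}\label{eq:shift}
\omega(e_z^+)=\omega(e_z^-)+a_z .
\end{equation}

Each of the $a_z$ upper sheets at $z$ contains a vertical arc from the bottom of the upper tube to the top of the lower tube. Between consecutive arcs lie $a_z-1$ rectangles, which we call \emph{crossing disks}. The cut-and-paste takes place below the lower tube and does not affect them. Numbering them from the right, we obtain:

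\begin{lem}\label{lem:disks}
The crossing disks are disjoint product disks in the complementary sutured manifold of $S_\phi$. For $1\le j\le a_z-1$, the $j$-th disk at $z$ joins the annulus $\omega(z)+j$ of the over-strand to the annulus $\omega(e_z^-)+j$ of the under-strand. \qed
\end{lem}

\section{Proof of Theorem \ref{thm:multi}}

Put $n_i=\ell_ir_i>0$ and $d_i=|\ell_i|$. On $T_{c_i}$ the class $\phi$ takes the value $n_i$ on the meridian and $\ell_i$ on the longitude. So $S=S_\phi$ has $d_i$ boundary curves there, all of the filling slope $-1/r_i$. It has one boundary curve on $T_K$.

Cap off the curves on the tori $T_{c_i}$ to obtain a surface $\widehat S$ in the exterior of $K^*$. A closed component would be a closed surface in $S^3$ having non-zero intersection number with a core of the filling, which is impossible. So $\widehat S$ is a Seifert surface, $S$ is connected, and
\[
2g(\widehat S)=\spn_\phi\Delta_L-\sum_id_i+1 .
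\]

If $|\Top_\phi\Delta_L|=1$, then Lemma \ref{lem:sfh} shows that the complement of $S$ is a product. So $S$ is a fibre, and hence so is $\widehat S$. It remains to prove that $\widehat S$ has minimal genus, and that $|\Top_\phi\Delta_L|=1$ if $\widehat S$ is a fibre. We fill the tori in two stages.

\subsection{The circles with $|r_i|=1$ and $\ell_i$ odd}
Fill these tori first. We get the exterior $X'$ of a link $L'$ in $S^3$, containing a partly capped surface $S'$.

In \eqref{eq:surg}, the variable of each filled circle is replaced by $x^{n_i}$, and its core is $x^{\pm d_i}$. Since these $n_i$ are odd, the substitution commutes with negating all variables. By Proposition \ref{prop:span}, no terms of highest degree cancel, and by symmetry the same holds in lowest degree. Hence
\[
|\Top_\phi\Delta_{L'}|=|\Top_\phi\Delta_L|,
\]
and $\spn_\phi\Delta_{L'}$ equals $-\chi(S')$, or $1-\chi(S')$ if $L'$ is a knot. So $S'$ is norm-minimizing, and if it is a fibre then $|\Top_\phi\Delta_L|=1$.

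If $L'$ is a knot, then $2g(S')=\deg\Delta_{L'}$ and we are done. Otherwise, as in Proposition \ref{prop:surf}, $S'$ is incompressible, and its complementary sutured manifold $M'$ is taut.

\subsection{The remaining circles}
Filling the remaining tori attaches a $2$-handle to $M'$ along every suture except the one on $T_K$. The next lemma is a form of handle cancellation.

\begin{lem}\label{lem:cap}
Let a collection of disjoint product disks in a sutured manifold $M$, viewed as edges joining its sutures, form a spanning forest. Choose one root in each tree. Attaching $2$-handles along all sutures other than the roots gives the same sutured manifold as decomposing $M$ along the disks.
\end{lem}

\begin{proof}
A regular neighbourhood of the disks and the non-root sutures is a product $P\times I$, where $P$ is a union of collars and bands. Removing it from $M$ gives the decomposed manifold.

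After the handles are attached, the collars become disks. So $P$ becomes a union of disks, one for each branch at a root. The product over each of these disks meets the rest of the manifold in $(\text{arc})\times I$, and removing it does not change the homeomorphism type.
\end{proof}

Form a graph whose vertices are the sutures of $M'$ and whose edges are the crossing disks with both ends on these sutures.

\begin{lem}\label{lem:conn}
This graph is connected.
\end{lem}

\begin{proof}
Call a suture \emph{good} if it is connected to the suture on $T_K$. Since $\ell_i\neq0$, each $c_i$ passes over $K$ at some crossing and under $K$ at another. By Lemma \ref{lem:disks} at the former, $n_i-1$ consecutive residues modulo $d_i$ are good. If $|r_i|\ge2$, then $n_i-1\geq d_i$, so all sutures on $T_{c_i}$ are good.

In the remaining case $|r_i|=1$ and $n_i=d_i$ is even, and at most one suture on $T_{c_i}$ is not good. Suppose that $\beta$ is such a suture. By $(*)$, every other component that crosses $c_i$ is $K$ or a circle with $|r_j|\ge2$, and all sutures of these components are good. So any crossing disk with one end on $\beta$ has both ends on $\beta$.

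Let $E$ be the set of edges $e$ of $c_i$ with $\omega(e)\neq\beta$. Take $e\in E$, and let $z$ be its head in $G$, where it is an over-edge. Then $\beta=\omega(z)+j$ for some $1\le j\le n_i-1$. The $j$-th disk at $z$ must have its other end on $\beta$. Hence $z$ is a self-crossing of $c_i$, and $\omega(e_z^-)=\omega(z)$. By \eqref{eq:shift}, also $\omega(e_z^+)=\omega(z)$. So both edges leaving $z$ lie in $E$.

Thus $E$ is closed under following directed paths in $G$. As $G$ is strongly connected and $E$ contains no edge of $K$, the set $E$ is empty. But where $c_i$ passes under $K$, formula \eqref{eq:shift} changes $\omega$ by $1$, and $d_i\ge2$. So one of the two under-edges there lies in $E$. This is a contradiction.
\end{proof}

Choose a spanning tree of the graph, rooted at the suture on $T_K$. By Lemma \ref{lem:cap}, the complementary sutured manifold of $\widehat S$ is obtained from $M'$ by product disk decompositions. It is therefore taut, so $\widehat S$ has minimal genus. If $K^*$ is fibred, then $\widehat S$ is a fibre, so $M'$ is a product and $S'$ is a fibre. Then $|\Top_\phi\Delta_L|=1$ by Subsection 6.1.

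This proves Theorem \ref{thm:multi}. With Proposition \ref{prop:span}, it also proves Theorems \ref{thm:genus} and \ref{thm:fib} for $\ell\neq0$. \qed

\medskip\noindent
{\it Proof of Theorem \ref{thm:parity}}(a). If $\ell r$ is odd, then as in Subsection 6.1 no extreme terms cancel in $\Delta_L(t,t^{\ell r})$. So $\Delta_{K_r}$ has degree $\spn_\phi\Delta_L-|\ell|+1$ and leading coefficient $\pm|\Top_\phi\Delta_L|$. Apply Theorems \ref{thm:genus} and \ref{thm:fib}. \qed

\section{Proof of Theorems \ref{thm:genus} and \ref{thm:zero} for $\ell=0$}

Here $\phi=(1,0)$, and $\Top_\phi\Delta_L$ is a power of $x$ times $\delta(y)$.

\subsection{The genus}
The surface $S_\phi$ has one boundary curve on $T_K$, so it is connected. It has one meridian on $T_c$ for each crossing at which $c$ passes under $K$. Over- and under-passages alternate along $c$, so exactly half of the crossings between $K$ and $c$ are of this kind. There is at least one, since $D$ is connected. The signs of these meridians add up to $\ell=0$.

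As long as more than two meridians remain, join two adjacent ones of opposite sign by the annulus between them, and push it into the interior. We end with a connected surface $F$ whose two meridians cut $T_c$ into annuli $A_1$ and $A_2$.

Let $W$ be a regular neighbourhood of $F\cup T_c$. Its frontier consists of two disjoint Seifert surfaces $F_1,F_2$ for $K$, with $F_i$ parallel to $F\cup A_i$. They miss $T_c$, and $\chi(F_i)=\chi(S_\phi)$. So they are norm-minimizing and incompressible in $X$.

After the meridional filling of $T_c$, the core of $A_1$ is a non-separating curve on $F_1$ that bounds a compressing disk. So $g(F_1)\geq1$, and $F_1$ is not norm-minimizing in that filling. By Gabai's theorem quoted in Subsection 3.2, it is norm-minimizing in every other filling. The same holds for $F_2$. Hence, for all $r\neq0$,
\[
2g(K_r)=1-\chi(S_\phi)=\spn_\phi\Delta_L+1 .
\]
This completes the proof of Theorem \ref{thm:genus}. \qed

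\subsection{Fibredness}
Let $M_0$ be the closure of $X\setminus W$, a taut sutured manifold between $F_1$ and $F_2$. Let $W_r$ be $W$ with $T_c$ filled along $-1/r$. It is the union of $F\times I$ and a solid torus $V$, glued along two annuli that wind $|r|$ times around $V$. Thus
\[
H_1(W_r,F_1)\cong H_1(V,A_1)\cong\Z/r .
\]

Two disjoint minimal genus Seifert surfaces of a fibred knot cut its exterior into products. So $K_r$ is not fibred if $|r|\ge2$. If $|r|=1$, then $W_r\cong F_1\times I$, and $K_r$ is fibred if and only if $M_0$ is a product.

Decomposing $(X,\Gamma)$ along $F_1\cup F_2$ gives $M_0\sqcup W$, where $W$ keeps the two sutures on $T_c$. Choose arcs in $F$, with ends on $T_K$, that cut $F$ into collars of its two meridians. They give product disks in $W$. These decompose $W$ into $T^2\times I$ with two sutures on each boundary torus, all of the same slope. This sutured manifold is taut and does not depend on $L$. Let $\theta$ be the dimension of its $SFH$. Lemma \ref{lem:sfh} gives
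\begin{equation}\label{eq:zero}
\theta\cdot\dim SFH(M_0)=|(y-1)\delta(y)|=2|\delta|,
\end{equation}
where the last equality holds because the coefficients of $\delta(-y)$ have one sign.

To find $\theta$, apply \eqref{eq:zero} to the Whitehead link. There $\Delta_L\doteq(x-1)(y-1)$, and $K_{\pm1}$ are the trefoil and the figure-eight knot, which are fibred. So $\theta=4$.

In general, therefore, $\dim SFH(M_0)=|\delta|/2$, and $M_0$ is a product if and only if $|\delta|=2$. This proves Theorem \ref{thm:zero}. Torres' condition $\Delta_L(x,1)=0$ gives $\delta(1)=0$, so $|\delta|=2$ means that $\delta$ has two terms with coefficients $\pm1$, as in Theorem B. \qed

\section{Examples}

\begin{ex}
For a $2$-bridge link, every edge of the Newton polygon of $\Delta_L$ is parallel to an axis or a diagonal, by \cite{C1} and \cite{OS}. So $\Top_\phi\Delta_L$ is a single term when $|\ell r|\ge2$, while $|\ell r|=1$ is odd. Theorem A thus contains the corresponding theorem of \cite{HM}.

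For $\ell=0$, take the link $B(40,11)$ of \cite[Section 12]{HM}, which has
\[
\Delta_L=(1-x)(1-y)(x+y-xy+x^2y+xy^2).
\]
Its breadth in $x$ is $3$, and $\delta\doteq1-y$. So $g(K_r)=2$ for all $r\ne0$, and $K_r$ is fibred exactly for $r=\pm1$, in agreement with \cite{HM}.
\end{ex}

The next two examples prove Theorem \ref{thm:parity}(b). By reversing $c$ and taking mirror images, we may assume $\ell,r>0$. Put $n=\ell r$, which is even, and $m=\ell+2$.

\begin{ex}\label{ex:one}
Draw $c$ as a round circle, oriented counterclockwise. Inscribe in it a $2m$-gon whose sides are alternately arcs of $c$ and chords. Let $A$ be this polygon together with a small half-disk outside $c$ on each of its $m$ arcs.

The chords cut off $m$ segments of the disk bounded by $c$; call two neighbouring ones the first and the second. Let $B$ be a strip, disjoint from $A$, that starts in the first segment, leaves $c$, and comes back to end in the second.

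Draw $\partial B$ with $B$ on its left, and $n-1$ parallel copies of $\partial A$ with $A$ on their right. Along the first chord these $n$ circles run side by side in the same direction. Join each neighbouring pair there by one crossing. This gives a single closed curve, the projection of $K$. Choose all crossings so that the diagram is alternating.

Consecutive crossings along $c$ have equal signs exactly when $K$ crosses $c$ in opposite directions there. As $n-1$ is odd, each of the $m$ arcs contributes the same $\pm1$ to the linking number, and each end of $B$ contributes the opposite. So one of the two alternating diagrams has linking number $m-2=\ell$. Take that one.

Shift the levels so that $f=0$ outside $c$, $A$ and $B$. Exactly two regions have level $1$. They are the region $R$ inside $c$ and inside all copies of $\partial A$, and the part $R'$ of $B$ outside $c$. We have $\zeta_R/\zeta_{R'}=yx^{-n}$.

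The graph $G_2^+$ contains all crossings and has $m$ components $Z_1,\dots,Z_m$, one along each chord. A region of level at least $2$ borders higher regions along at most one arc of its boundary. So for $k\ge2$ each component of $H_k$ is a bouquet of directed cycles and has only one arborescence.

The graph $H_1$ consists of a directed cycle through $Z_1,\dots,Z_m$ labelled $\zeta_R$, and a directed $2$-cycle through $Z_1,Z_2$ labelled $\zeta_{R'}$. Its enumerator is $\zeta_R^{m-2}(\zeta_R+\zeta_{R'})$. For $k\le0$ the graph $H_k$ has a single vertex. Since $n$ is even, Proposition \ref{prop:top} gives
\[
\Top_\phi\Delta_L\doteq y-x^n .
\]
This vanishes at $y=x^n$. So $\deg\Delta_{K_r}<2g(K_r)$, by \eqref{eq:surg} and Theorem \ref{thm:genus}.

For $\ell=1$ and $r=2$, the diagram has $11$ crossings, $v(\phi)=16$ and $s(\phi)=10$. Thus $g(K_2)=3$, while $\deg\Delta_{K_2}\le4$.
\end{ex}

\begin{ex}
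In Example \ref{ex:one}, add a small circle inside $R$, with its interior on its right. Join it to the innermost copy of $\partial A$ by two crossings along the first chord and one along the second, and again make the diagram alternating with linking number $\ell$. The new circle and that copy form a closed $2$-braid with three crossings, so $K$ is still a knot.

The region $R$ splits into three regions with the same monomial. In $H_1$ they give the cycle through all the $Z_i$, a further $2$-cycle through $Z_1,Z_2$, and a loop. The other enumerators are still monomials. The enumerator of $H_1$ is now $\zeta_R^{m-2}(2\zeta_R+\zeta_{R'})$, so
\[
\Top_\phi\Delta_L\doteq2y-x^n .
\]
Hence $\Delta_{K_r}$ is monic of degree $2g(K_r)$. But $|\Top_\phi\Delta_L|=3$, so $K_r$ is not fibred, by Theorem \ref{thm:fib}.
\end{ex}

\section{Other surgeries}

The geometric arguments above do not require $c$ to be unknotted or the slope to be $-1/r$. For two-component alternating links, they confine the finite set of norm-reducing slopes of \cite{BT} to $\{0,\infty\}$.

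\begin{thm}
Let $L=K\cup c$ be any non-split alternating link with two components, and let $N$ be obtained by filling $T_c$ along a slope other than $0$ and $\infty$. Let $\phi$ generate $H^1(N;\Z)$, and let $d$ be the absolute value of $\phi$ on the core of the filling. Then
\[
\|\phi\|_N=\max\{0,\ \|\phi\|_X-d\}.
\]
\end{thm}

\begin{proof}
If $\ell=0$, then $\phi=\pm(1,0)$ and $d=0$, and Subsection 7.1 applies unchanged.

Otherwise we may assume that $\phi=(a,n)$ with $a,n$ positive and coprime. The surface $S_\phi$ has $d$ boundary curves on $T_c$, all of the filling slope. Each component of the capped surface is dual to a positive multiple of $\phi$, so this surface is connected. We show that it is norm-minimizing.

If $a=n=1$, then $d=1$ and $\Delta_N\doteq\Delta_L(t,t)$ by \eqref{eq:surg}. This has degree $\|\phi\|_X$ by Propositions \ref{prop:span} and \ref{prop:surf}, and McMullen's inequality finishes the proof.

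In the other cases, Lemma \ref{lem:cap} applies once each suture on $T_c$ is connected by crossing disks to some suture on $T_K$. If $n>d$, then $n\ge2d$, and we use a crossing of $c$ over $K$. If $n=1<a$, we use a crossing of $K$ over $c$. If $n=d>1$, the proof of Lemma \ref{lem:conn} applies, because passing under $K$ changes $\omega$ by $a\not\equiv0\pmod d$.
\end{proof}

\end{document}
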